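# A short proof of the minimal thinness test for subordinate killed Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved an integral test for minimal thinness with respect to subordinate killed Brownian motion in $C^{1,1}$ domains. We give a short proof that uses no capacities, Hardy inequality, Wiener criterion or Martin representation. A two-case pointwise inequality yields a minimum principle of Beurling's type. This principle gives both the necessity of the test and the minimality of the Martin kernel. Sufficiency follows from one explicit excessive function. Three of the six original hypotheses on the subordinator are not needed.

## 1. The theorem

Let $W$ be Brownian motion in $\mathbb R^d$ with generator $\Delta$, and let $W^D$ be $W$ killed at its exit time $\tau$ from a domain $D$. Write $p_t(x,y)$ and $P_t$ for the transition density and semigroup of $W^D$. Let $S$ be an independent subordinator with Laplace exponent $\phi$. We assume:

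- **(A1)** The potential measure of $S$ has a decreasing density $u$.
- **(A2)** The Lévy measure of $S$ is infinite and has a decreasing density $\mu$.
- **(A3)** There are $A,\lambda_0>0$ and $\gamma\in(0,1]$ with $\phi'(\lambda s)\le A s^{-\gamma}\phi'(\lambda)$ for all $s\ge1$ and $\lambda\ge\lambda_0$.
- **(D)** Either $d\ge2$ and $D$ is a bounded $C^{1,1}$ domain, or $d\ge3$ and $D$ is a $C^{1,1}$ domain with compact complement or the domain above the graph of a bounded $C^{1,1}$ function.

The subordinate killed Brownian motion $Y_t=W^D_{S_t}$ has the symmetric Green function
$$U(x,y)=\int_0^\infty p_t(x,y)u(t)\,dt .$$
Fix $x_0\in D$ and $z\in\partial D$. The Martin kernel at $z$ is
$$M(x)=\lim_{D\ni y\to z}\frac{U(x,y)}{U(x_0,y)}.$$
For $E\subset D$, let $R^E_M$ be the infimum of the $Y$-excessive functions that majorize $M$ on $E$, and let $\widehat R^E_M$ be its lower semicontinuous regularization. The set $E$ is *minimally thin* at $z$ if $\widehat R^E_M\ne M$. With $\delta(x)=\operatorname{dist}(x,\partial D)$, put
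$$I(E)=\int_{E\cap B(z,1)}\frac{\delta(x)^2\,\phi(\delta(x)^{-2})\,\phi'(|x-z|^{-2})}{|x-z|^{d+4}\,\phi(|x-z|^{-2})^2}\,dx .$$

**Theorem.** *Assume (A1)–(A3) and (D).*

*(0) The limit $M$ exists and is a minimal harmonic function for $Y$. Thus $z$ is a minimal Martin boundary point.*

*(1) If $E$ is minimally thin at $z$, then $I(E)<\infty$.*

*(2) If $E$ is a union of Whitney cubes of $D$ and $I(E)<\infty$, then $E$ is minimally thin at $z$.*

For nonmeasurable $E$, part (1) means that $E$ lies in a Borel set with finite integral. The Whitney cubes are the closed cubes $Q$ of a Whitney decomposition. They satisfy $\operatorname{diam}Q\le\operatorname{dist}(Q,\partial D)\le4\operatorname{diam}Q$.

### Previous work

For Brownian motion, tests of this kind go back to the minimum principle of Beurling [4], extended by Maz'ya, Dahlberg [6] and Sjögren. Aikawa [2] derived them from quasi-additivity of capacity, which he obtained from Hardy's inequality. His method was adapted to symmetric Lévy processes in [10].

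Parts (1) and (2) are Theorem 1.1 of Kim, Song and Vondraček [9], and part (0) is proved in Section 4 of that paper. For bounded domains and $d\ge3$, part (0) is due to Song and Vondraček [14]. The paper [9] makes three further assumptions:

- (A4), a lower scaling bound for $\phi'$, when $d=2$;
- (A5), $\int_0^1d\lambda/\phi(\lambda)<\infty$, when $d=2$;
- (A6), a global lower scaling bound for $u$, when $D$ is unbounded.

The restriction to $d\ge3$ for unbounded domains is also made in [9]. The proof there is the only proof of (1) and (2) that I know of.

### What is new

The main contribution is the proof. It compares with [9] as follows.

| Step | In [9] | Here |
|---|---|---|
| Harmonicity of $M$ | Jump kernel and Poisson kernel bounds, uniform integrability | Monotone convergence |
| Minimality of $M$ | Martin representation, global kernel estimates | Immediate from Proposition 7 |
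| Part (1) | Wiener criterion, Green energy, capacity estimates, Hardy's inequality, quasi-additivity | Lemma 6 and Chebyshev's inequality, giving Proposition 7 |
| Part (2) | The same capacitary criterion | One explicit excessive function |

The conditions on $\phi$ and $u$ in (A4)–(A6) are not used. For example, the theorem now covers the gamma and relativistic stable subordinators in bounded planar domains, where (A5) fails. No result of [9] is used. We do not reprove its capacitary criteria, which the present route bypasses.

Several ingredients are borrowed. Lemma 2 is essentially due to Kim and Mimica [8], and we include a proof. As in [9], we bound $U$ by integrating heat kernel estimates, and we compare $\phi(\delta^{-2})$ with the killing rate. The boundary kernel is treated as a normal derivative, for bounded domains, in [1] and [5]. The latter also removes (A5) from the Green function estimate under a stronger scaling assumption. Section 4 is an analytic form of the second moment method for hitting probabilities, as in [11] and [3], combined with the idea of Schur's test.

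## 2. Conventions and standard facts

We take $z=0$ and replace $\delta$ by $\delta\wedge1$, which does not change $I(E)$. The positive constants $c,C$ depend only on $D,\phi,z$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

We quote two results, both about the ordinary Laplacian.

**Heat kernel bounds** ([15], [12] for bounded domains, [16] for exterior domains, [13] for graph domains). There is $T\in(0,1]$ such that, for $t\le T$ and $x,y\in D$,
$$c\,e^{-C|x-y|^2/t}\le\frac{t^{d/2}\,p_t(x,y)}{\big(1\wedge\frac{\delta(x)}{\sqrt t}\big)\big(1\wedge\frac{\delta(y)}{\sqrt t}\big)}\le C\,e^{-c_0|x-y|^2/t},\tag{2.1}$$
where $c_0>0$. Some sources use the boundary factor $1\wedge(\delta(x)\delta(y)/t)$. The two forms are equivalent after changing constants, because $|\delta(x)-\delta(y)|\le|x-y|$.

**Boundary regularity** ([7, Corollary 8.36]). If $v\in H^1_0(D)$ and $\Delta v\in L^\infty(D)$, then $v$ is $C^1$ up to the boundary near every point of $\partial D$.

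We also note that $\|p_t\|_\infty$ is integrable at $t=\infty$. Indeed, it is at most $(4\pi t)^{-d/2}$, and it decays exponentially if $D$ is bounded. Write $Uf(x)=\int_D U(x,y)f(y)\,dy$. For bounded Borel $O\subset D$ we get
$$U1_O\le\int_0^1u(t)\,dt+u(1)|O|\int_1^\infty\|p_t\|_\infty\,dt<\infty.\tag{2.2}$$

Functions vanish at the cemetery, and $\tau_O$ denotes the exit time of $Y$ from $O$. A Borel function $s:D\to[0,\infty]$ is *superharmonic* if $\mathbb E_xs(Y_{\tau_O})\le s(x)$ for all open $O\Subset D$ and $x\in O$. It is *harmonic* if it is finite and equality always holds. Excessive functions are Borel, since $Y$ has transition densities, and they are superharmonic by optional stopping. Nonnegative constants and potentials $Uf$ with $f\ge0$ are excessive.

For $f\ge0$, the strong Markov property gives
$$Uf(x)=\mathbb E_x\int_0^{\tau_O}f(Y_t)\,dt+\mathbb E_xUf(Y_{\tau_O}).\tag{2.3}$$
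Fix open sets $O_n\Subset D$ increasing to $D$, and let $\tau_n=\tau_{O_n}$. If $t$ is less than the lifetime of $Y$, then $Y([0,t])$ lies in the compact set $W([0,S_t])\subset D$. So $\tau_n$ increases to the lifetime, and (2.3) gives
$$\mathbb E_xUf(Y_{\tau_n})\to0\quad\text{whenever }Uf(x)<\infty.\tag{2.4}$$

The usual domination principle follows.

**Lemma 1.** *Let $f\ge0$ be bounded and vanish off a compact set $K\subset D$. If $v$ is superharmonic and $Uf\le v$ on $K$, then $Uf\le v$ on $D$.*

*Proof.* Let $x\in O_n\setminus K$, and let $\rho$ be the exit time from $O_n\setminus K$. Either $Y_\rho\in K$ or $\rho=\tau_n$. By (2.3),
$$Uf(x)=\mathbb E_xUf(Y_\rho)\le v(x)+\mathbb E_xUf(Y_{\tau_n}).$$
Let $n\to\infty$ and use (2.2) and (2.4). ∎

## 3. The kernels

By (A3), $S$ has no drift. By (A2), $\phi(\infty)=\infty$, and $S_a>0$ almost surely for $a>0$. Put
$$\psi=\phi'/\phi^2,\qquad \bar\mu(t)=\int_t^\infty\mu(s)\,ds .$$
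Both functions are decreasing.

**Lemma 2.** *For all sufficiently small $t>0$,*
$$u(t)\asymp t^{-2}\psi(1/t),\qquad \int_0^tu(s)\,ds\asymp\frac1{\phi(1/t)},\qquad \bar\mu(t)\ge c\,\phi(1/t).$$

*Proof.* Let $(m,L)$ be either $(u,\psi)$ or $(\mu,\phi')$. Differentiating $1/\phi(\lambda)=\int_0^\infty e^{-\lambda s}u(s)\,ds$, or the Lévy–Khintchine formula, gives
$$L(\lambda)=\int_0^\infty se^{-\lambda s}m(s)\,ds.$$
In both cases $L$ satisfies the inequality in (A3). Since $m$ decreases, $t^2m(t)\le2eL(1/t)$ for all $t$. Hence, for $t\le1/\lambda_0$,
$$\int_0^tsm(s)\,ds\le2e\int_0^tL(1/s)\frac{ds}s\le\frac{2eA}\gamma L(1/t).$$
For $0<\varepsilon<1$ and $t\le\varepsilon/\lambda_0$, it follows that
$$L(1/t)\le A\varepsilon^\gamma L(\varepsilon/t)\le A\varepsilon^\gamma\Big(\frac{2eA}\gamma L(1/t)+\varepsilon^{-2}t^2m(t)\Big).$$
Fix $\varepsilon$ small enough to absorb the first term. Then $m(t)\asymp t^{-2}L(1/t)$ for $t\le t_1:=\varepsilon/\lambda_0$.

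This proves the first claim, and the second follows by integration. It also gives $\bar\mu(t)\ge c(\phi(1/t)-\phi(1/t_1))$, which implies the third because $\phi(\infty)=\infty$. ∎

Fix $R\in(0,\sqrt T]$ such that Lemma 2 holds for $t\le R^2$, and put
$$B=D\cap B(0,R),\qquad V=1_B\,\phi(\delta^{-2}).$$
The next lemma holds because $V$ is at most a constant times the killing rate of $Y$, and $Y$ is killed at most once.

**Lemma 3.** *$UV\le C$ on $D$.*

*Proof.* Let $\kappa(x)=\mathbb E_x\bar\mu(\tau)$, where $\bar\mu(\infty)=0$. For $x\in B$, the exterior ball condition gives $|B(x,2\delta(x))\setminus D|\ge c\delta(x)^d$. So
$$\kappa(x)\ge\bar\mu(\delta(x)^2)\,\mathbb P_x(W_{\delta(x)^2}\notin D)\ge cV(x).$$
By the Markov property, $P_t\kappa(x)=\mathbb E_x[\bar\mu(\tau-t);\,t<\tau]$. Therefore
$$U\kappa(x)=\mathbb E_x\Big[\int_0^\tau\bar\mu(\tau-t)u(t)\,dt;\ \tau<\infty\Big].$$
For fixed $a>0$, the compensation formula shows that $\int_0^a\bar\mu(a-t)u(t)\,dt$ is the expected number of jumps of $S$ from $[0,a]$ to $(a,\infty)$. There is at most one such jump, so $U\kappa\le1$. ∎

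We next bound the Green function. Define
$$q(t,r)=\begin{cases}t^{-d/2-1}e^{-c_0r^2/t},&t\le T,\\ \|p_{t-T/2}\|_\infty,&t>T,\end{cases}\qquad H(r)=\int_0^\infty q(t,r)u(t)\,dt .$$
Then $H$ is finite and decreasing on $(0,\infty)$, and
$$p_t(x,y)\le C\delta(x)\delta(y)\,q(t,|x-y|),\qquad U(x,y)\le C\delta(x)\delta(y)H(|x-y|).\tag{3.1}$$
For $t\le T$ the first bound follows from (2.1). For $t>T$ it follows from
$$p_t(x,y)\le P_{T/4}1(x)\,\|p_{t-T/2}\|_\infty\,P_{T/4}1(y),$$
since $P_{T/4}1\le C\delta$ by (2.1). Integration gives the second bound.

For $r\le R$ we have
$$H(r)\asymp r^{-d}u(r^2)\asymp r^{-d-4}\psi(r^{-2}),\qquad\text{and hence}\qquad H(r/2)\le CH(r).\tag{3.2}$$
For the lower bound, integrate over $r^2/2\le t\le r^2$. For the upper bound, split the integral at $r^2$:

- On $(0,r^2)$, use $u(t)\le Ct^{-2}\psi(r^{-2})$ and $\int_0^{r^2}t^{-2}q(t,r)\,dt=Cr^{-d-4}$.
- On $(r^2,\infty)$, use $u(t)\le u(r^2)$ and $\int_{r^2}^\infty q(t,r)\,dt\le Cr^{-d}$.

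**Lemma 4.** *For every $x\in D$, the limits*
$$k_t(x)=\lim_{y\to0}\frac{p_t(x,y)}{\delta(y)},\qquad h(x)=\lim_{y\to0}\frac{U(x,y)}{\delta(y)}=\int_0^\infty k_t(x)u(t)\,dt$$
*exist. Moreover,*
$$0<h(x)\le C\delta(x)H(|x|)\ \text{ on }D,\qquad h(x)\asymp\delta(x)H(|x|)\ \text{ on }B.\tag{3.3}$$

*Proof.* Let $v=p_t(x,\cdot)=P_{2t/3}\,g$, where $g=p_{t/3}(x,\cdot)\in L^2(D)$. By the spectral theorem, $v\in H_0^1(D)$ and $\Delta P_{t/3}g\in L^2(D)$. Hence $\Delta v=P_{t/3}(\Delta P_{t/3}g)$ is bounded, and $v$ is $C^1$ up to the boundary. Apply the mean value theorem between $y$ and its nearest boundary point. It shows that $v(y)/\delta(y)$ tends to the inner normal derivative of $v$ at $0$. So $k_t(x)$ exists.

By (3.1) and dominated convergence, $h$ exists, is given by the stated integral, and satisfies the upper bound. For $t\le T$, (2.1) gives
$$k_t(x)\ge c\Big(1\wedge\frac{\delta(x)}{\sqrt t}\Big)t^{-(d+1)/2}e^{-C|x|^2/t}.$$
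Thus $h>0$. For $x\in B$, integrate over $|x|^2/2\le t\le|x|^2$ and use $\delta(x)\le|x|$. This gives $h(x)\ge c\delta(x)|x|^{-d}u(|x|^2)$, and (3.2) completes the proof. ∎

**Lemma 5.** *The function $h$ is lower semicontinuous, excessive and harmonic.*

*Proof.* Divide the Chapman–Kolmogorov equation by $\delta(y)$ and let $y\to0$. By (3.1) and bounded convergence, $P_sk_t=k_{s+t}$. Since $p_s$ is continuous, Fatou's lemma shows that each $k_t$, and then $h$, is lower semicontinuous.

For $a>0$ let $g_a=\mathbb E\,k_{S_a}$. The transition operator of $Y$ at time $b$ is $\mathbb EP_{S_b}$, and it maps $g_a$ to $g_{a+b}$. Consequently, as $a\downarrow0$,
$$Ug_a=\int_a^\infty g_b\,db\ \uparrow\ \int_0^\infty g_b\,db=\int_0^\infty k_t\,u(t)\,dt=h .$$
So $h$ is excessive.

Let $O\Subset D$ be open and let $r=\operatorname{dist}(0,O)>0$. The function $q(\cdot,r)$ is bounded and tends to $0$ at $0$. So $\sup_Og_a\le C\,\mathbb E\,q(S_a,r)\to0$ as $a\downarrow0$. Take $f=g_a$ in (2.3). The first term on the right is at most $(\sup_Og_a)\,U1_O(x)$, which tends to $0$ by (2.2). Monotone convergence gives $h(x)=\mathbb E_xh(Y_{\tau_O})$. ∎

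## 4. A minimum principle

Define a measure, carried by $B$, by
$$\sigma(dx)=\delta(x)h(x)V(x)\,dx .$$
By (3.2) and (3.3), its density is comparable on $B$ to the integrand of $I$. Concavity of $\phi$ gives $\delta^2\phi(\delta^{-2})\le\phi(1)$, so that integrand is bounded on $D\cap\{r\le|x|<1\}$ for each $r>0$. Hence $\sigma$ is finite outside every neighbourhood of $0$, and for Borel $E\subset D$,
$$I(E)<\infty\iff\sigma(E)<\infty.\tag{4.1}$$

**Lemma 6.** *There is a constant $C_0$ such that, for every Borel set $F\subset B$ with $\sigma(F)=1$,*
$$\int_F\frac{U(1_FhV)}h\,d\sigma\le C_0 .$$

*Proof.* Put $w=\delta h$, so that $d\sigma=wV\,dx$ and $w(x)\asymp\delta(x)^2H(|x|)$ on $B$. We claim that, for $x,y\in B$,
$$\delta(x)U(x,y)h(y)\le C\,w(x)w(y)+C\,U(x,y)\big(w(x)+w(y)\big).\tag{4.2}$$

If $|y|\le|x|/2$, then $|x-y|\ge|x|/2$. So (3.1)–(3.3) give $U(x,y)\le Ch(x)\delta(y)$, and the left side of (4.2) is at most $Cw(x)w(y)$.

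If $|y|>|x|/2$, then $H(|y|)\le CH(|x|)$, and
$$\delta(x)h(y)\le C\big(\delta(x)^2+\delta(y)^2\big)H(|y|)\le C\big(w(x)+w(y)\big).$$
This proves (4.2).

Integrate (4.2) over $F\times F$ against $V(x)V(y)\,dx\,dy$. By the symmetry of $U$ and Lemma 3,
$$\int_F\frac{U(1_FhV)}h\,d\sigma\le C\sigma(F)^2+2C\int_FUV\,d\sigma\le C_0 .\qquad∎$$

**Proposition 7.** *If $s$ is superharmonic and $\sigma(\{s\ge h\})=\infty$, then $s\ge h$ everywhere in $D$.*

*Proof.* Suppose that $a=\inf_Ds/h<1$. Since $h$ is harmonic,
$$v=\frac{s-ah}{1-a}$$
is superharmonic. It satisfies $v\ge h$ on $\{s\ge h\}$, and $\inf_Dv/h=0$.

Let $r\in(0,R)$. The $\sigma$-measure of
$$F=\{s\ge h\}\cap\{\varepsilon<|x|<r\}$$
grows continuously from $0$ to $\infty$ as $\varepsilon$ decreases from $r$ to $0$. Choose $\varepsilon$ so that $\sigma(F)=1$.

By Lemma 6 and Chebyshev's inequality, $U(1_FhV)\le2C_0h$ on a subset of $F$ of $\sigma$-measure at least $1/2$. This subset contains a compact set $K$ with $\sigma(K)\ge1/3$. Then $U(1_KhV)\le2C_0v$ on $K$, and by Lemma 1 the same holds on $D$. Thus, for every $x\in D$,
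$$2C_0\,v(x)\ge\int_K\frac{U(x,y)}{\delta(y)}\,\sigma(dy)\ge\frac13\inf_{y\in D,\ |y|<r}\frac{U(x,y)}{\delta(y)} .$$
Letting $r\to0$ gives $v\ge h/(6C_0)$. This contradicts $\inf_Dv/h=0$. ∎

## 5. Proof of the theorem

### Part (0)

By Lemma 4 and (3.1), $U(\cdot,y)/U(x_0,y)$ converges pointwise and locally boundedly to $M=h/h(x_0)$ as $y\to0$. So exactly one Martin boundary point lies over $0$. By Lemma 5, $M$ is excessive and harmonic.

To prove minimality, we first show that $\sigma(D)=\infty$. The domain contains a truncated cone with vertex $0$ on which $\delta(x)\asymp|x|$. Integrating over this cone gives, for some $r_0>0$,
$$I(D)\ge c\int_0^{r_0}\frac{\phi'(r^{-2})}{\phi(r^{-2})}\,\frac{dr}{r^3}=\frac c2\int_{r_0^{-2}}^\infty\frac{\phi'(\lambda)}{\phi(\lambda)}\,d\lambda=\infty .$$
So $\sigma(D)=\infty$ by (4.1).

Now let $v$ be harmonic with $0\le v\le h$, and let $0<a<1$. The functions $v/a$ and $(h-v)/(1-a)$ are harmonic. At each point of $D$ at least one of them is $\ge h$, so one of them is $\ge h$ on a set of infinite $\sigma$-measure. By Proposition 7, either $v\ge ah$ on $D$ or $v\le ah$ on $D$. This holds for every $a\in(0,1)$, so $v/h$ is constant. Hence $M$ is minimal.

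Since $M$ is a positive multiple of $h$, a set $E$ is minimally thin at $0$ exactly when $\widehat R^E_h\ne h$.

### Part (1)

Let $E$ be minimally thin at $0$. If every excessive function that majorizes $h$ on $E$ did so on all of $D$, Lemma 5 would give $\widehat R_h^E=R^E_h=h$. So there is an excessive function $s$ with $s\ge h$ on $E$ and $s<h$ somewhere.

By Proposition 7, the Borel set $\{s\ge h\}\supset E$ has finite $\sigma$-measure. By (4.1), $I(E)<\infty$.

### Part (2)

Let $E$ be a union of Whitney cubes with $I(E)<\infty$, so that $\sigma(E)<\infty$. Put $f=1_EhV$.

First, $Uf(x)<\infty$ for every $x\in D$. For $y$ in a small ball about $0$ we have $U(x,y)\le2h(x)\delta(y)$, and $\int\delta f\,dy=\sigma(E)<\infty$. Outside that ball $h$ is bounded, so $f$ is at most a multiple of $V$ and Lemma 3 applies.

Next we show that, for a suitable constant $C_1$,
$$h\le C_1(1+Uf)\quad\text{on }E.\tag{5.1}$$
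By (3.3), $h$ is bounded on $\{|x|\ge R/2\}$. So let $x\in E$ with $|x|<R/2$, and let $Q\subset E$ be a Whitney cube of side $\ell$ containing $x$. For $y\in Q$ we have $|y|\le2|x|<R$ and $\ell\le\delta(y)\le5\sqrt d\,\ell$. By (3.2), (3.3) and concavity of $\phi$,
$$f\ge c\,h(x)\,\phi(\ell^{-2})\quad\text{on }Q.$$
For $t\le\ell^2$, the set $Q\cap B(x,\sqrt t)$ has volume at least $ct^{d/2}$, and on this set $p_t(x,\cdot)\ge ct^{-d/2}$ by (2.1). So $P_t1_Q(x)\ge c$. By Lemma 2,
$$Uf(x)\ge c\,h(x)\,\phi(\ell^{-2})\int_0^{\ell^2}u(t)\,dt\ge c\,h(x).$$
This proves (5.1).

Suppose that $E$ is not minimally thin. The function $C_1(1+Uf)$ is excessive, so (5.1) gives $h=\widehat R^E_h\le C_1(1+Uf)$ on all of $D$. By harmonicity and (2.4), for every $x\in D$,
$$h(x)=\mathbb E_xh(Y_{\tau_n})\le C_1+C_1\,\mathbb E_xUf(Y_{\tau_n})\longrightarrow C_1 .$$
So $h$ is bounded. But as $x\to0$ along the inner normal, (3.2) and (3.3) give
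$$h(x)\ge c\,|x|^{1-d}u(R^2)\to\infty .$$
This contradiction shows that $E$ is minimally thin at $0$. ∎
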